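\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\opt}{\texttt{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prs}{{\Pr}^{*}}
\allowdisplaybreaks

\begin{document}
\title{Opting In With Unequal Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study individual rationality in the model of Blum et al.\ (SODA 2017), where each vertex of an arbitrary directed graph belongs to player $i$ with probability $p_i$, and a matching is a packing of cycles of length at most $L$. They showed that a fixed optimal matching is likely to be individually rational up to lower-order terms if $L=2$ and $p_i\le 1/2$, or if each $1/p_i$ is an integer. They conjectured that $p_i\le 1/2$ suffices for every constant $L$. We prove the conclusion for all $p_i\le 1/L$, and for all $p_i\le(1-o(1))\ln L/L$ as $L$ grows, with an error that scales with the square root of the player's own share. We also disprove the conjecture. It fails for $L=38$, for some $p_i=O(\ln L/\sqrt L)$ when $L$ is large, and for \emph{every} $p_i$ that is not a unit fraction when $L$ is a large enough constant.
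\end{abstract}

\section{Introduction}
\label{sec:intro}

A kidney exchange pools the incompatible patient-donor pairs of many hospitals. The pairs are the vertices of a directed graph, whose edges record which donor can give to which patient. Transplants are carried out along vertex-disjoint cycles, and logistics limit the length of a cycle to a small number $L$, typically $3$. We call such a collection of cycles a \emph{matching}. The exchange wants to cover as many vertices as possible, whereas each hospital, or \emph{player}, counts only its own. A matching is \emph{individually rational} if no player could cover more of its vertices by working alone.

In the worst case, individual rationality costs a constant fraction of the optimum~\cite{AR14}. Blum, Caragiannis, Haghtalab, Procaccia, Procaccia, and Vaish~\cite{BCH17} showed that the conflict can disappear when the graph is arbitrary but ownership is random, each vertex going to player $i\in[k]$ independently with probability $p_i$. Suppose a fixed optimal matching covers $N$ vertices. Their main theorem says that, with probability $1-\delta$, no player gains more than $O(\sqrt{N\ln(k/\delta)})$ by leaving, provided that either $L=2$ and all $p_i\le1/2$, or $L$ is constant and all the numbers $1/p_i$ are integers.

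Once 3-cycles are allowed, then, the theorem covers a hospital that holds $25\%$ of the market, but not one that holds $24\%$; rounding the share introduces an error linear in $N$. Blum et al.\ conjectured that integrality is unnecessary, and that $p_i\le 1/2$ is enough for every constant $L$. We show that this is true for small players and false in general.

\subsection{Our Approach}

Let $H\sim_p G$ be the subgraph of $G$ induced by a \emph{$p$-random} set of vertices, that is, one containing each vertex independently with probability $p$. Let $\opt(\cdot)$ denote the set of vertices covered by an optimal matching. The question comes down to whether
\begin{equation}\label{eq:key}
\E_{H\sim_p G}[|\opt(H)|]\le p\,|\opt(G)|.
\end{equation}
If $1/p$ is an integer, one can partition the vertices into $1/p$ sets that are each $p$-random, and match each set internally. Otherwise only $m=\lfloor1/p\rfloor$ such sets fit, and the vertices left over may be useless.

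Our idea is to correlate the $m$ sets so that \emph{the leftover vertices include whole cycles of the optimal matching, and no broken ones}, while each set on its own remains exactly $p$-random. For instance, take $p=2/5$ and a 2-cycle $\{u,v\}$ of the optimal matching. Leave it alone with probability $1/5$. Give both vertices to the first set, or both to the second, with probability $4/25$ each. Separate them in each of the two possible ways with probability $6/25$. Each set then receives $u$ and $v$ independently with probability $2/5$. If this can be done on every cycle, then two internal matchings coexist with a fifth of the optimal matching. Thus $N\ge 2\,\E[|\opt(H)|]+N/5$, which is~\eqref{eq:key}.

\subsection{Our Results and Techniques}

In \S\ref{sec:pos} we carry out this plan for longer cycles.

\medskip
\noindent\textbf{Theorem~\ref{thm:main} (informally stated).} \emph{Fix an optimal matching, which covers $N$ vertices. With probability $1-\delta$, every player $i$ with $p_i\le1/L$ gains at most
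\[O\Big(L\sqrt{p_iN\ln(k/\delta)}+L^2\ln(k/\delta)\Big)\]
by leaving. The same holds if $L\ge4$ and $p_i\le 1/(L-1)$, if $p_i\le(1-o(1))\ln L/L$, or if $1/p_i$ is an integer.}
\medskip

This contains both cases of the theorem of Blum et al., and for $L=2$ it replaces their use of the Edmonds-Gallai Decomposition by a coupling. For $L=3$ and $L=4$ it covers every player that holds at most a third of the market. Its leading error term is smaller than theirs by a factor of $\sqrt{p_i}$, and is optimal for fixed $L$.

In \S\ref{sec:neg} we show that the range of shares has to shrink as $L$ grows.

\medskip
\noindent\textbf{Theorem~\ref{thm:neg} (informally stated).} \emph{If $1/p$ is not an integer, then for every large enough constant $L$ there are graphs in which a player with share $p$ gains $\Omega(N)$ by leaving, with high probability. For $p$ slightly below $1/2$, one can take $L=38$.}
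\medskip

So the unit fractions are \emph{exactly} the shares that work for every constant $L$. To summarize the two theorems quantitatively, let $p^*(L)$ be the supremum of all $p_0\le 1/2$ such that \eqref{eq:key} holds for every graph and every $p\le p_0$. Then
\begin{equation}\label{eq:threshold}
(1-o(1))\frac{\ln L}{L}\ \le\ p^*(L)\ \le\ O\left(\frac{\ln L}{\sqrt L}\right).
\end{equation}
The earlier results do not give $p^*(L)>0$ for any $L\ge3$.

In \S\ref{sec:ir} we turn to mechanisms that are exactly individually rational. For $k$ equal players we improve the leading term of the known efficiency loss by a factor of $\sqrt k$. For unequal players we refute a second conjecture of Blum et al., by showing that the loss can be linear.

Two questions remain open. We do not close the gap in~\eqref{eq:threshold}, and we do not determine the smallest $L$ for which the conjecture fails. In particular, for $L=3$ and $1/3<p<1/2$ we prove \eqref{eq:key} only up to a factor of $10/9$ (Appendix~\ref{app:three}).

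\subsection{Related Work}

The closest work is that of Blum et al.~\cite{BCH17}. We use their model, their division of the problem into an expectation bound and a concentration bound, and their observation that the size of an internal matching is a self-bounding function. We know of no subsequent progress on their conjectures.

Ashlagi and Roth~\cite{AR14} and Toulis and Parkes~\cite{TP15} obtain individual rationality at small cost when the graph itself is random. Blum and G\"olz~\cite{BG21} study incentives for a single long chain, in a worst-case graph with a few random edges added. Cs\'aji and Nguyen~\cite{CN26} obtain core stability by adding altruistic donors; they need logarithmically many in a random graph model, and linearly many in the worst case. These results do not apply to a fixed optimal matching in an arbitrary graph.

On the technical side, coupling given distributions so that their sum is constant is known as \emph{joint mixability}~\cite{WW16}. The simplest case of our coupling is the familiar sequential rule for generating the partition induced by a uniformly random coloring (see~\cite{Pit06}), run with a non-integer number $1/p$ of colors. Our counterexamples use short directed cycles to simulate the complete hypergraph that appears in the Erd\H{o}s matching problem~\cite{Erd65}.

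\section{Small Players Lose Little by Opting In}
\label{sec:pos}

Throughout, $G=(V,E)$ is a directed graph, $L\ge2$ is an integer, and a matching is a set of vertex-disjoint directed cycles of length at most $L$. Its size is the number of vertices it covers. We fix an optimal matching of $G$ before ownership is drawn, and write $\opt(G)$ for its vertex set and $N=|\opt(G)|$. The subgraph induced by the vertices of player $i$ is $H_i$, and $\opt(G)\restriction H_i$ is the set of its vertices that lie in $\opt(G)$. The player's \emph{gain} from leaving is $|\opt(H_i)|-|\opt(G)\restriction H_i|$. For a share $p\in(0,1]$ we always write
\[m=\lfloor 1/p\rfloor,\qquad \theta=1-mp,\qquad\text{so that } 0\le\theta<p.\]

We start with the star example of~\cite{BCH17}, now with a general share, which shows how much error must be tolerated.

\begin{example}\label{ex:stars}
Take $N/2$ disjoint stars whose leaves are joined to their centers by 2-cycles. Give them so many leaves that a player with share $p\le1/2$ owns a leaf of each star, except with negligible probability. Let $X$ and $Y$ count the player's centers and the player's leaves in $\opt(G)$. The gain is $2X-(X+Y)=X-Y$, a difference of independent $\mathrm{Bin}(N/2,p)$ variables. Fix $\delta<1/4$. By the central limit theorem, when $pN$ is large the gain is $\Omega(\sqrt{pN\ln(1/\delta)})$ with probability greater than $\delta$.
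\end{example}

Our main result matches this bound for the following shares.

\begin{definition}\label{def:adm}
A share $p$ is \emph{$L$-admissible} if at least one of the following holds:
\begin{enumerate}
\item $p\le 1/L$;
\item $L\ge4$ and $p\le1/(L-1)$;
\item $(m-1)(1-1/m)^L\ge 10L/m+4$;
\item $1/p$ is an integer.
\end{enumerate}
\end{definition}

For fixed $\epsilon\in(0,1)$ and large $L$, Condition 3 holds for all $p\le(1-\epsilon)\ln L/L$. Indeed, its left side increases with $m$ and its right side decreases, and at $m=\lfloor L/((1-\epsilon)\ln L)\rfloor$ they are $L^{\epsilon-o(1)}$ and $O(\ln L)$, respectively.

\begin{theorem}\label{thm:main}
Let $G$ be a directed graph, let $p_1,\dots,p_k$ be arbitrary shares, and let $\delta\in(0,1)$. With probability at least $1-\delta$, every player $i$ whose share is $L$-admissible satisfies
\[|\opt(H_i)|-|\opt(G)\restriction H_i|\ \le\ (L+1)\sqrt{2p_iN\ln\frac{2k}\delta}+L^2\ln\frac{2k}\delta .\]
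\end{theorem}

The theorem follows from two lemmas, proved in \S\ref{sec:mean} and \S\ref{sec:conc}. The first is the main new step.

\begin{lemma}\label{lem:mean}
If $p$ is $L$-admissible, then $\E_{H\sim_pG}[|\opt(H)|]\le pN$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Suppose that $\mu=\E_{H\sim_pG}[|\opt(H)|]\le pN$. For every $u>0$, with probability at least $1-2e^{-u}$,
\[|\opt(H)|-|\opt(G)\restriction H|\le \mu-pN+(L+1)\sqrt{2pNu}+L^2u.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:mean}, Lemma~\ref{lem:conc} applies to each player with an admissible share, and its term $\mu-p_iN$ is at most $0$. Take $u=\ln(2k/\delta)$ and a union bound over the players.
\end{proof}

For constant $L$, the error is negligible next to the player's expected utility $p_iN$ as soon as $p_iN\gg\ln(k/\delta)$. The bound of~\cite{BCH17} needs $p_iN\gg\sqrt{N\ln(k/\delta)}$.

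\subsection{Proof of Lemma~\ref{lem:mean}}
\label{sec:mean}

A \emph{$p$-splitting} of a nonempty finite set $C$ is a random tuple $(A_1,\dots,A_m)$ of pairwise disjoint subsets of $C$ such that
\begin{enumerate}
\item[(a)] each $A_j$ is a $p$-random subset of $C$, and
\item[(b)] the union $A_1\cup\dots\cup A_m$ is always either $C$ or empty.
\end{enumerate}
A fixed element lies in the union with probability $mp$, so the union is empty with probability exactly $\theta$.

\begin{claim}\label{claim:split}
If $p$ is $L$-admissible, then every nonempty set of at most $L$ elements has a $p$-splitting.
\end{claim}

Let us first deduce the lemma. Partition $V$ into blocks: one for each cycle of the optimal matching, and a singleton for each uncovered vertex. Draw a $p$-splitting of each block independently, and let $S_j$ be the union of the $j$th sets. Then $S_1,\dots,S_m$ are disjoint, and each is a $p$-random subset of $V$. Let $R=\opt(G)\setminus\bigcup_jS_j$. By (b), $R$ is a union of cycles of the optimal matching, and $\E[|R|]=\theta N$. These cycles, together with optimal matchings of $G[S_1],\dots,G[S_m]$, form a matching of $G$. Hence, in every outcome,
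\begin{equation}\label{eq:exchange}
N\ \ge\ |R|+\sum_{j=1}^m|\opt(G[S_j])|.
\end{equation}
Taking expectations gives $m\,\E_{H\sim_pG}[|\opt(H)|]\le(1-\theta)N=mpN$, as required.

It remains to prove Claim~\ref{claim:split}. If $\theta=0$, assign the elements to the $m$ sets independently and uniformly. So assume $\theta>0$. A splitting restricts to a splitting of any nonempty subset, so we may take $C=[L]$.

With probability $\theta$, leave all the sets empty. Otherwise we \emph{release} $C$, and hand out its elements in the order $1,2,\dots,L$. Write $\Prs$ for probability conditioned on release, $A_j^t$ for the $j$th set after $t$ steps, and $z_t$ for the number of empty sets at that time. We maintain two invariants. The distribution of $(A_1^t,\dots,A_m^t)$ is invariant under permuting the sets, and
\begin{equation}\label{eq:inv}
\Prs[A_1^t=h]=\frac{p^{|h|}(1-p)^{t-|h|}}{1-\theta}\qquad\text{for every nonempty }h\subseteq[t].
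\end{equation}
For $t=L$ these give (a), since the probability of the empty set is determined by the others. Property (b) holds by construction.

For nonempty $h\subseteq[t]$, let $\beta_t(h)=\Prs[z_t\ge1\mid A_1^t=h]$. Element $t+1$ is handed out as follows.
\begin{itemize}
\item If $z_t=0$, it goes to a uniformly random set.
\item If $z_t\ge1$, each nonempty set $A_j^t$ receives it with probability $\frac1m\big(1-\theta/\beta_t(A_j^t)\big)$, and the empty sets share the remaining probability equally.
\end{itemize}
This rule is well defined provided that
\begin{equation}\label{eq:beta}
\beta_t(h)\ge\theta\qquad\text{for every nonempty }h\subseteq[t].
\end{equation}

The rule clearly preserves symmetry. Given $A_1^t=h\neq\emptyset$, the first set receives the new element with probability
\[\frac{1-\beta_t(h)}m+\frac{\beta_t(h)-\theta}{m}=\frac{1-\theta}m=p.\]
This proves \eqref{eq:inv} at time $t+1$ for all nonempty sets other than $\{t+1\}$. For that set, symmetry gives $\Prs[t+1\in A_1^{t+1}]=1/m=p/(1-\theta)$, and therefore
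\[\Prs[A_1^{t+1}=\{t+1\}]=\frac p{1-\theta}-p\cdot\frac{1-(1-p)^t}{1-\theta}=\frac{p(1-p)^t}{1-\theta}.\]

Finally, we verify \eqref{eq:beta} for $t\le L-1$. If $t<m$, some set is still empty, so $\beta_t(h)=1$ and each nonempty set receives the next element with probability $p$. This settles Condition 1, which says that $L\le m$.

Under Condition 2, the only further case is $t=m=L-1\ge3$. Now $z_m=0$ means that all the sets are singletons, which has probability $\prod_{j=1}^{m-1}(1-jp)$. So $\beta_m(h)=1$ if $|h|\ge2$. If $|h|=1$, then symmetry and \eqref{eq:inv} give
\[1-\beta_m(h)=\frac{\frac1m\prod_{j=1}^{m-1}(1-jp)}{\frac1m(1-p)^{m-1}}\le\frac{1-2p}{1-p}\le1-p<1-\theta.\]

Under Condition 3, a coupon-collector argument shows that some set is likely to remain empty. We defer this calculation to Appendix~\ref{app:coupon}.

\begin{claim}\label{claim:coupon}
Under Condition 3, $\beta_t(h)\ge1/2\ge\theta$ for every $t\le L-1$ and every nonempty $h\subseteq[t]$.
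\end{claim}

This proves Claim~\ref{claim:split}, and with it the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:conc}}
\label{sec:conc}

Blum et al.\ point out that an error of order $\sqrt{p_iN\ln(k/\delta)}$ would follow from a Gaussian upper tail for self-bounding functions. The known Bernstein-type tail is already enough, at the price of an additive logarithm.

\begin{lemma}[{\cite[Theorem 1]{BLM09}}]\label{lem:blm}
Let $Z=g(X_1,\dots,X_n)$, where the $X_v$ are independent and $g\ge0$. Suppose there are $a>0$ and functions $g_v\le g$, with $g_v$ not depending on the $v$th coordinate, such that $\sum_v(g-g_v)^2\le a\,g$ everywhere. Then for every $s>0$,
\[\Pr[Z\ge\E[Z]+s]\le\exp\left(-\frac{s^2}{2a\,\E[Z]+as}\right).\]
\end{lemma}

Let $g(S)=|\opt(G[S])|$ and $g_v(S)=g(S\setminus\{v\})$. Fix an optimal matching of $G[S]$. Deleting $v$ destroys at most one of its cycles, and destroys none unless $v$ is among the $g(S)$ covered vertices. So Lemma~\ref{lem:blm} applies with $a=L^2$. For $s=L\sqrt{2pNu}+L^2u$ we have $s^2-L^2us\ge2L^2pNu\ge 2L^2\mu u$, and hence
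\[\Pr\left[|\opt(H)|\ge\mu+L\sqrt{2pNu}+L^2u\right]\le e^{-u}.\]
Moreover, $|\opt(G)\restriction H|$ has distribution $\mathrm{Bin}(N,p)$. By the Chernoff bound, it is below $pN-\sqrt{2pNu}$ with probability at most $e^{-u}$. A union bound completes the proof. \qed

\section{Bounded Cycles Can Make Opting Out Profitable}
\label{sec:neg}

Any single graph that violates \eqref{eq:key} yields a linear gain. Indeed, in a disjoint union of many copies, $|\opt(H)|$ is a sum of i.i.d.\ bounded variables, and $|\opt(G)\restriction H|\sim\mathrm{Bin}(N,p)$ whichever optimal matching is fixed. By the law of large numbers, the gain is $\Omega(N)$ with probability tending to $1$.

To see where a violation might come from, imagine $3\ell-1$ vertices, any $\ell$ of which form a feasible exchange. The whole market can perform only two exchanges. But if $\ell$ is large, a player with share $2/5$ can almost always perform one, and thus gets half of the optimum. The next construction produces this effect with directed cycles.

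\begin{example}[The ring]\label{ex:ring}
Let $n>\ell\ge1$ and $L=2n-\ell$. Each \emph{position} $a\in\mathbb Z_n$ has a set $K_a$ of \emph{core} vertices, and a \emph{bypass} made of two layers $D_a,D'_a$ of $B$ vertices each. Include all edges from $D_a$ to $D'_a$, and all edges from $K_a\cup D'_a$ to $K_{a+1}\cup D_{a+1}$.

A cycle passes through a position using either one core vertex or two bypass vertices. If it winds around the ring more than once, its length is at least $2n>L$. If it winds once and uses $j$ core vertices, its length is $2n-j$, so it is allowed exactly when $j\ge\ell$. Consequently, whatever the value of $B$,
\begin{equation}\label{eq:ringup}
N\le L\left\lfloor\frac1\ell\sum_a|K_a|\right\rfloor.
\end{equation}

Conversely, suppose that $H$ has $X_a$ vertices in $K_a$, and at least $r$ vertices in every bypass layer. Then
\begin{equation}\label{eq:ringlow}
\sum_a\min\{X_a,r\}\ge r\ell\quad\Longrightarrow\quad|\opt(H)|\ge rL.
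\end{equation}
To see this, choose $r\ell$ core vertices of $H$, at most $r$ from each position. List them by position and deal them cyclically into $r$ groups. Each group gets $\ell$ vertices from distinct positions, and we complete the groups to disjoint cycles of length $L$ using the bypasses. For fixed $n$, $r$ and $p$, the assumption on the bypass layers holds with probability tending to $1$ as $B\to\infty$.
\end{example}

\begin{theorem}\label{thm:neg}
There is an absolute constant $C$ with the following property. Let $p\in(0,1)$ be such that $1/p$ is at distance $\gamma>0$ from the nearest integer, and let $Q=1/(\gamma p)$.
\begin{enumerate}
\item For every $L\ge CQ^2\ln^2Q$, some graph violates \eqref{eq:key}.
\item The supremum of $\E_{H\sim_pG}[|\opt(H)|]/N$ over all $L$ and all $G$ with $N>0$ is $1/\lfloor1/p\rfloor$.
\end{enumerate}
Moreover, if $L=38$, then some graph violates \eqref{eq:key} for each $p<1/2$ that is close enough to $1/2$.
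\end{theorem}

\begin{proof}
Part 1 requires several core vertices per position, and is proved in Appendix~\ref{app:neg}. For the other statements we take $|K_a|=1$, so that the player owns $X\sim\mathrm{Bin}(n,p)$ core vertices.

In Part 2, the upper bound holds because $V$ contains $m$ disjoint $p$-random sets. For the lower bound let $n=(m+1)\ell-1$. Then $N\le mL$ by~\eqref{eq:ringup}. Since $(m+1)p>1$, we have $\Pr[X\ge\ell]\to1$ as $\ell\to\infty$. Taking $\ell$ and then $B$ large, \eqref{eq:ringlow} gives $\E[|\opt(H)|]\ge(1-o(1))L$.

For the last statement let $n=23$ and $\ell=8$, so that $L=38$ and $N\le2L$. Let $\phi(p)=\E[\lfloor X/8\rfloor]$. By \eqref{eq:ringlow}, $\E[|\opt(H)|]\ge L\phi(p)-o(1)$ as $B\to\infty$, so it suffices to show that $\phi(p)>2p$. The identity $\lfloor X/8\rfloor+\lfloor(23-X)/8\rfloor=2$ gives $\phi(1/2)=1$. Differentiating $\phi(p)=\Pr[X\ge8]+\Pr[X\ge16]$ gives
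\[\phi'(1/2)=\frac{23}{2^{22}}\left(\binom{22}7+\binom{22}{15}\right)=\frac{7845024}{4194304}<2.\]
Hence $\phi(p)>2p$ on an interval to the left of $1/2$.
\end{proof}

When $1/p$ is half an odd integer we have $Q=2/p$. Choosing such a $1/p$ of order $\sqrt L/\ln L$ in Part~1 gives the upper bound in~\eqref{eq:threshold}. The lower bound is Lemma~\ref{lem:mean}.

\section{Exact Individual Rationality Is Not Always Cheap}
\label{sec:ir}

The \emph{Veto} mechanism of Blum et al.\ outputs the fixed optimal matching if it is individually rational, and the union of the players' optimal internal matchings otherwise. For $k$ equal players and constant $L$, they bound its loss by $O(k\sqrt{N\ln(k/\delta)})$. Running their argument with Lemma~\ref{lem:conc} gives a better bound.

\begin{corollary}\label{cor:veto}
Let $p_i=1/k$ for all $i\in[k]$, and let $u=\ln(2k/\delta)$. With probability at least $1-\delta$, the Veto mechanism covers at least $N-2(L+1)\sqrt{2kNu}-2kL^2u$ vertices.
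\end{corollary}

\begin{proof}
Let $\mu=\E[|\opt(H_i)|]\le N/k$ and $\Delta=(L+1)\sqrt{2Nu/k}+L^2u$. If $\mu\le N/k-\Delta$, then by Lemma~\ref{lem:conc} the optimal matching is output with probability at least $1-\delta$. Otherwise we use the lower-tail bound $\Pr[|\opt(H_i)|\le\mu-s]\le\exp(-s^2/(2L^2\mu))$ from~\cite[\S2.2]{BCH17}. With probability at least $1-\delta$, every player has $|\opt(H_i)|\ge\mu-\Delta\ge N/k-2\Delta$, and then both possible outputs have size at least $N-2k\Delta$.
\end{proof}

Blum et al.\ conjectured that an individually rational mechanism with lower-order loss exists whenever $L$ is constant and all shares are at most $1/2$.\footnote{The condition is printed in~\cite[\S3]{BCH17} as $p_i\ge1/2$; the context indicates that $p_i\le1/2$ is meant.} Theorem~\ref{thm:neg} does not rule this out, because a mechanism may choose among optimal matchings after it sees who owns what. We remove that freedom by making the optimum unique. The result applies, for example, to the shares $(2/5,2/5,1/5)$.

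\begin{theorem}\label{thm:noir}
Suppose that $1/p_1$ is not an integer. There are constants $L$ and $c>0$, and a sequence of graphs with $N\to\infty$, in which, with probability tending to $1$, every individually rational matching has size at most $(1-c)N$.
\end{theorem}

\begin{proof}
Let $p=p_1$, $\ell\ge2$, $n=(m+1)\ell-1$, and $L=3n-2\ell+1$. Build a ring with a single core vertex $v_a$ at each position $a=1,\dots,n$, and with \emph{three} layers in each bypass. For $j\in[m]$, add a directed path from $v_{j\ell}$ to $v_{(j-1)\ell+1}$ through $3(n-\ell)+1$ new vertices. Together with $v_{(j-1)\ell+1},\dots,v_{j\ell}$, it forms a cycle $Z_j$ of length $L$. Call this graph $G_0$.

A cycle that uses two of the new paths has length at least $6(n-\ell)+2>L$. An allowed cycle that uses only the $j$th path has at most $\ell$ other vertices, which must pass through at least $\ell$ positions, so it is $Z_j$. Now consider a cycle that uses no new path. If it winds more than once, it uses at least $n$ bypasses, so its length is at least $3n>L$. If it winds once through $s$ core vertices, its length is $3n-2s$. It is then allowed only if $s\ge\ell$, in which case its length is at most $L-1$.

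Every allowed cycle therefore has at least $\ell$ core vertices, and a matching has at most $m$ cycles. Thus $\{Z_1,\dots,Z_m\}$ is the unique optimal matching of $G_0$, and its size is $mL$. As in Theorem~\ref{thm:neg}, when $\ell$ and then $B$ are large, player 1 owns a cycle of length $L-1$ with probability $1-o(1)$. Since $pm<1$, we can fix $\ell$ and $B$ so that $\eta=\E_{H\sim_pG_0}[|\opt(H)|]-pmL>0$.

Let $G$ consist of $t$ disjoint copies of $G_0$, so that $N=tmL$. With probability tending to $1$, player 1 gains at least $\eta t/2$ by leaving the optimal matching. A matching that differs from the optimum in $d$ copies gives this player at most $dmL$ additional vertices, and has size at most $N-d$. Individual rationality forces $d\ge\eta t/(2mL)$, so we may take $c=\eta/(2m^2L^2)$.
\end{proof}

\appendix

\section{Proof of Claim~\ref{claim:coupon}}
\label{app:coupon}

Condition 3 forces $m\ge5$, so $\theta<p\le1/m\le1/2$. We use induction on $t$, and condition on release throughout. Assume that the claim holds at all times before $t$, so that the first $t$ steps are well defined.

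In each of these steps, a nonempty set receives the new element with probability at most $1/m$. If $z\ge1$ sets are empty, each nonempty set receives it with probability at least $(1-2\theta)/m$, so each empty set receives it with probability at most
\[\frac1z\left(1-(m-z)\frac{1-2\theta}m\right)\le\frac1m+\frac2{mz}.\]
In particular, any $y$ given empty sets together receive it with probability at most $(y+2)/m$.

Fix a nonempty $h\subseteq[t]$. For $0\le\tau\le t$, let $y_\tau$ be the number of empty sets among $A_2^\tau,\dots,A_m^\tau$, and define
\[\lambda_\tau=\tfrac12(1-1/m)^{t-\tau},\qquad W_\tau=\mathbf 1\big[A_1^\tau=h\cap[\tau]\big]\,(1-\lambda_\tau)^{y_\tau}.\]
We bound the expectation of $W_\tau$ given the first $\tau-1$ steps.

Suppose $\tau\in h$. Then $W_\tau=0$ unless $\tau$ goes to the first set, in which case $y_\tau=y_{\tau-1}$. Since $\lambda_\tau\ge\lambda_{\tau-1}$, the conditional expectation is at most $\frac3mW_{\tau-1}$ if $\tau=\min h$, and at most $\frac1mW_{\tau-1}$ otherwise.

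Suppose $\tau\notin h$, and write $y=y_{\tau-1}$ and $\lambda=\lambda_\tau\le1/2$. The conditional expectation of $(1-\lambda)^{y_\tau}$ is at most
\[(1-\lambda)^y\left(1+\frac{y+2}m\cdot\frac\lambda{1-\lambda}\right)\le\left(1+\frac2m\right)\left(1-\lambda+\frac\lambda m\right)^y=\left(1+\frac2m\right)(1-\lambda_{\tau-1})^y.\]
So the conditional expectation of $W_\tau$ is at most $e^{2/m}W_{\tau-1}$.

Since $W_0=(1-\lambda_0)^{m-1}\le e^{-(m-1)\lambda_0}$, we conclude that
\[\Prs[A_1^t=h,\ z_t=0]\le\E[W_t]\le3m^{-|h|}e^{2t/m}e^{-(m-1)\lambda_0}.\]
On the other hand, \eqref{eq:inv} and $1/(m+1)<p\le1/m$ give
\[\Prs[A_1^t=h]\ge m^{-|h|}(1+1/m)^{-t}(1-1/m)^t\ge m^{-|h|}e^{-3t/m}.\]
Dividing, and using $t\le L$ and Condition 3, we obtain
\[1-\beta_t(h)\le3\exp\left(\frac{5L}m-\frac{m-1}2\Big(1-\frac1m\Big)^L\right)\le3e^{-2}<\frac12.\]
\qed

\section{Proof of Theorem~\ref{thm:neg}: Omitted Part}
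\label{app:neg}

Note that $Q\ge2$. Let $r_0=\lceil100\ln Q\rceil$. The numbers $r_0/p$ and $(r_0+1)/p$ differ by $1/p$, so for some $r\in\{r_0,r_0+1\}$ the number $r/p$ is at distance at least $\gamma/2$ from the integers. With $J=\lfloor r/p\rfloor$ and $\eta=\gamma p/2=1/(2Q)$, this gives
\begin{equation}\label{eq:J}
pJ\le r-\eta\qquad\text{and}\qquad r+\eta\le p(J+1)\le r+1.
\end{equation}

Choose $\ell\equiv L\pmod2$ with $L/7-2<\ell\le L/7$, and let $n=(L+\ell)/2$. If $C$ is large enough, then
\begin{equation}\label{eq:ell}
\ell\ge64\,r\,\eta^{-2}\ln(4r/\eta),
\end{equation}
because the right side is $O(Q^2\ln^2Q)$. In particular, $\eta\ell\ge4$ and $4\ell\le n\le5\ell$. Build the ring of Example~\ref{ex:ring} with $(J+1)\ell-1$ core vertices, spread as evenly as possible over the $n$ positions. By~\eqref{eq:ringup}, $N\le JL$. We show that each of three bad events has probability at most $\eta/(4r)$.

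\begin{enumerate}
\item \emph{Too few core vertices: $\sum_aX_a\le(r+\eta/2)\ell$.} The sum is binomial. By~\eqref{eq:J}, its mean is at most $2r\ell$, and at least $(r+\eta)\ell-1\ge(r+3\eta/4)\ell$. The Chernoff bound gives probability at most $\exp(-\eta^2\ell/(64r))$, which is at most $\eta/(4r)$ by~\eqref{eq:ell}.

\item \emph{Too much overflow: $\sum_a\max\{X_a-r,0\}\ge\eta\ell/2$.} We have $|K_a|\le(J+1)/4+1$, so $p|K_a|\le(r+5)/4$ and
\[\E[\max\{X_a-r,0\}]\le\E[2^{X_a-r}]\le2^{-r}e^{(r+5)/4}\le4(2/3)^r.\]
By Markov's inequality and $n\le5\ell$, the event has probability at most $80Q(2/3)^r$. Our choice of $r$ ensures that $640r(2/3)^{r/2}\le1$ and $Q^2(2/3)^{r/2}\le1$. So the probability is at most $1/(8rQ)=\eta/(4r)$.

\item \emph{Some bypass layer has fewer than $r$ vertices of $H$.} This has probability at most $\eta/(4r)$ once $B$ is large.
\end{enumerate}

If none of these events occurs, then $\sum_a\min\{X_a,r\}\ge r\ell$ and \eqref{eq:ringlow} applies. Therefore
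\[\E[|\opt(H)|]\ge\left(1-\frac{3\eta}{4r}\right)rL>(r-\eta)L\ge pJL\ge pN.\]
\qed

\section{The Case of 3-Cycles and Large Players}
\label{app:three}

For $L=3$, Lemma~\ref{lem:mean} covers all $p\le1/2$ outside the interval $(1/3,1/2)$. Inside it we have the following weaker bound.

\begin{claim}
If $L=3$ and $1/3<p<1/2$, then
\[\E_{H\sim_pG}[|\opt(H)|]\le\left(1+\frac{(1-p)(1-2p)}2\right)pN\le\frac{10}9\,pN.\]
\end{claim}

\begin{proof}
Here $m=2$. Blocks of size at most $2$ have $p$-splittings, by Claim~\ref{claim:split} with $L=2$. On a 3-cycle we allow one vertex to be wasted. Choose the sizes $(|A_1|,|A_2|)$ to be
\begin{itemize}
\item $(3,0)$ or $(0,3)$, with probability $p^3$ each;
\item $(2,1)$ or $(1,2)$, with probability $3p^2(1-p)$ each;
\item $(1,1)$, with probability $3p(1-p)(1-2p)$.
\end{itemize}
These probabilities sum to $\sigma=2p+p(1-p)(1-2p)\in[2p,1]$, and we choose $(0,0)$ otherwise. Then pick disjoint sets of the chosen sizes uniformly at random. Each $|A_j|$ has distribution $\mathrm{Bin}(3,p)$, so each $A_j$ is $p$-random.

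Every cycle of the optimal matching is left untouched with probability at least $1-\sigma$. Inequality~\eqref{eq:exchange} holds with $R$ equal to the union of the untouched cycles, and taking expectations gives $2\,\E[|\opt(H)|]\le\sigma N$.
\end{proof}

\end{document}
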